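# Strongly attractive one-dimensional Fermi gases with unequal couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong coupling phase diagram of one-dimensional attractive three-component fermions is known from the Bethe Ansatz when the three couplings are equal. We extend the theory to unequal couplings, for which the gas is not integrable. For any number of components and any population imbalance, we prove that the ground state energy in the thermodynamic limit reduces at strong coupling to that of a mixture of clusters with contact interactions. The atom–trion and pair–trion interactions are calculated exactly. They add terms quadratic in the densities to the Bethe Ansatz equation of state, and these rival the known $1/|\gamma|$ corrections already at a relative anisotropy of order $1/\gamma^2$. Arbitrarily weak anisotropy binds a tetramer and a pentamer, and opens a region of the phase diagram that is absent at the $SU(3)$ point.

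## 1. Introduction

Fermionic atoms in narrow tubes have made it possible to test exact many-body theory directly. The density profiles of polarized $^6$Li [1] follow the solution of Yang and Gaudin [2]. Degenerate mixtures of three hyperfine states have also been prepared [3]. Their one-dimensional (1D) theory rests on the Bethe Ansatz (BA) solution of Sutherland and Takahashi [4], in which the atoms remain single or bind into pairs and trions.

The energy and critical fields of this gas were expanded at strong coupling in [5]. Batchelor, Foerster, Guan and Kuhn [6] checked the resulting diagram of seven phases against numerical solutions of the dressed energy equations. Higher orders and more components were treated in [7, 8], and the subject is reviewed in [9].

All of this requires equal couplings, whereas $^6$Li has three different scattering lengths. Unequal couplings have been studied on the lattice at equal densities [10], and the imbalanced lattice gas has been studied numerically [11]. The rigorous dilute expansion of [12] concerns repulsive potentials, which form no clusters. Few-body effects of leaving an integrable point are known for unequal masses [13] and for bosonic clusters [14]. We know of no equation of state for the imbalanced continuum gas with unequal attractive couplings.

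Here we derive one from the Hamiltonian, without the string hypothesis. Section 2 states the results. Section 3 gives a positive integral representation of the BA states and uses it to calculate the interactions between clusters. The strong coupling limit is proved in section 4, and the phase diagram is discussed in section 5.

## 2. Attractive Fermi gas with unequal couplings

### 2.1. The model

Consider $N$ fermions with $\kappa$ hyperfine states, or colours, of which $N^a$ have colour $a$. In units $\hbar=2m=1$,

$$
H=-\sum_{i=1}^N\partial_i^2-2\sum_{a<b}g_{ab}W_{ab},\qquad W_{ab}=\sum_{i,j}\delta(x_i^a-x_j^b),\qquad g_{ab}=g+h_{ab}. \tag{1}
$$

For $h=0$ this is the model of [6], with $c=-g$ and $|\gamma|$ equal to $g$ divided by the total density. We order the atoms of each colour and require the wave function to vanish when two of them meet.

An *$a$-cluster* is the ground state of $a$ atoms with colours $1,\dots,a$. Its internal energy $E_a$ equals $-g^2a(a^2-1)/12$ at $h=0$ [15]. This eigenvalue is simple and isolated, so $E_a/g^2$ is analytic for small $h/g$. In particular,

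$$
E_2=-\tfrac12g^2-gh_{12}+O(h^2),\qquad E_3=-2g^2-\tfrac43g(h_{12}+h_{13}+h_{23})+O(h^2).
$$

We call $\mathbf N=(N^1,\dots,N^\kappa)$ the *content*. It is *ordered* if $N^1\ge\dots\ge N^\kappa$, which can always be arranged by relabelling. Put $N_a=N^a-N^{a+1}$, with $N^{\kappa+1}=0$. For an ordered content $N_a$ is the number of $a$-clusters. For every content we define

$$
K=H-\sum_aN_aE_a .
$$

We write $K_h$ when the anisotropy needs to be shown, and $K[\psi]$ for the quadratic form.

Let $e(n;g,h)$ be the ground state energy per unit length of $H$ in the thermodynamic limit, with hard walls and $n_a=N_a/L\ge0$. For $\kappa=3$ the BA result is [5, 6]

$$
\begin{aligned}
e(n;g,0)\approx{}&-\tfrac12g^2n_2-2g^2n_3+\frac{\pi^2n_1^3}{3}\Big(1+\frac{8n_2+4n_3}{g}\Big)\\
&+\frac{\pi^2n_2^3}{6}\Big(1+\frac{12n_1+6n_2+16n_3}{3g}\Big)+\frac{\pi^2n_3^3}{9}\Big(1+\frac{12n_1+32n_2+18n_3}{9g}\Big).
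\end{aligned}\tag{2}
$$

### 2.2. Ground state energy at strong coupling

Introduce a mixture of spinless fermions with masses proportional to $a=1,\dots,\kappa$,

$$
H_{\rm eff}=-\sum_a\frac1a\sum_{i=1}^{N_a}\frac{\partial^2}{\partial (X_i^a)^2}+\sum_{a<b}u_{ab}\sum_{i,j}\delta(X_i^a-X_j^b), \tag{3}
$$

and let $e_{\rm eff}(n;u)$ be its ground state energy density.

**Theorem 1.** *There are linear functions $u_{ab}(h)$, given by (12), such that the following hold as $g\to\infty$ at fixed $h$.*

*(i) For every ordered content, the ground state energy of $K$ converges to that of $H_{\rm eff}$, both in a box and on the line.*

*(ii) For all densities,* $\;e(n;g,h)-\sum_an_aE_a\to e_{\rm eff}(n;u(h))$.

*For three components,*

$$
u_{12}=0,\qquad u_{13}=-\tfrac29(h_{12}+h_{13}-2h_{23}),\qquad u_{23}=-\tfrac2{27}(2h_{12}-h_{13}-h_{23}). \tag{4}
$$

The ratio $h/n$ is arbitrary here, so the clusters may interact strongly. When it is small the energy is explicit.

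**Theorem 2.** *Let $\kappa=3$ and fix the densities. As $g\to\infty$ and $h\to0$, at any relative rate,*

$$
e(n;g,h)=e(n;g,0)-g\Big[h_{12}n_2+\tfrac43(h_{12}+h_{13}+h_{23})n_3\Big]+u_{13}n_1n_3+u_{23}n_2n_3+o(|h|). \tag{5}
$$

The first term is the exact energy at equal couplings. Hence (2), or its refinements [7, 8], can be inserted with no loss of accuracy.

Below, $c$ and $C$ denote positive constants independent of $g$.

## 3. Bethe Ansatz states at equal couplings

In this section $g=1$ and the content is ordered, unless stated otherwise.

### 3.1. Integral representation

There are $r=N^1$ clusters. For $j=1,\dots,r$ let $m_j=\#\{a:N^a\ge j\}$. Exactly $N_a$ of the $m_j$ equal $a$.

For each colour take a Gelfand–Tsetlin pattern with rows $y_1^a,\dots,y^a_{N^a}$. The first row is $x^a$. Each later row has one entry fewer than the row before and interlaces it, and row $N^a+1$ is empty. Define

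$$
F_j^a(t)=\#\{y_j^a<t\}-\#\{y_{j+1}^a<t\}\in\{0,1\},\qquad F_j=\sum_{a\le m_j}F_j^a,
$$

$$
V=\tfrac12\sum_jF_j(m_j-F_j),\qquad \xi_j=\frac1{m_j}\sum_{a\le m_j}\big(|y_j^a|-|y^a_{j+1}|\big),
$$

where $|y|$ is the sum of the entries of a row. Interlacing gives $\min x\le\xi_j\le\max x$. For a smooth function $f$, integrate over all rows but the first:

$$
\Phi[f](x)=\int dy\;f(\xi_1,\dots,\xi_r)\,e^{-\int V\,dt}. \tag{6}
$$

Up to normalization, $\Phi[1]$ is a mixed moment of the stationary polymer partition functions of Barraquand and Le Doussal [16]. The following direct proof uses a continuous matrix product form, as is done for bosons in [17].

**Lemma 1.** $K_0\Phi[f]=\Phi\big[-\sum_jm_j^{-1}\partial_j^2f\big]$.

*Proof.* By Fourier transformation it is enough to take $f=\exp(i\sum_jm_j\lambda_j\xi_j)$.

Regard $F_j^a$ as the occupation number of an auxiliary fermion $c_j^a$ on site $j\le N^a$. Operators of different colours commute. As $t$ increases, an atom creates a fermion on site 1, and an entry of row $j+1$ moves one from site $j$ to site $j+1$. Put

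$$
J_j=\sum_ac^{a\dagger}_{j+1}c_j^a,\qquad J'_j=\sum_ac^{a\dagger}_{j+2}c_j^a,\qquad G=-V-i\sum_j\lambda_jF_j+\sum_jJ_j ,
$$

where operators on nonexistent sites are zero. If the atoms lie at $t_1<\dots<t_N$ and have colours $a_1,\dots,a_N$, the Dyson expansion in the hopping gives

$$
\Phi[f]=\langle{\rm full}|\,c_1^{a_N\dagger}(t_N)\cdots c_1^{a_1\dagger}(t_1)\,|0\rangle,\qquad c^\dagger(t)=e^{-tG}c^\dagger e^{tG}. \tag{7}
$$

Let $p_j=F_j-\frac12(m_j-1)-i\lambda_j$. Then $[G,c_j^{a\dagger}]=c_{j+1}^{a\dagger}+c_j^{a\dagger}p_j$ and $[G,p_j]=J_j-J_{j-1}$. Define

$$
M=\sum_j\sum_{k=0}^{F_j-1}\Big(k-\tfrac{m_j-1}2-i\lambda_j\Big)^2+\sum_jJ_j(p_j+p_{j+1}-1)+\sum_jJ'_j .
$$

Suppressing the colour index, we find

$$
[G,[G,c_1^\dagger]]=c_3^\dagger+c_2^\dagger(p_1+p_2)+c_1^\dagger(p_1^2+J_1)=[M,c_1^\dagger].
$$

Moreover $[G,M]=0$, as can be checked by the number of hops:

- One hop gives $J_j(p_{j+1}-p_j+1)(p_j+p_{j+1}-1)-J_j[p_{j+1}^2-(p_j-1)^2]=0$.
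- Two hops give $J_j'[(p_j-p_{j+2})-1+(p_{j+2}-p_j+1)]=0$, using $[J_{j+1},J_j]=J_j'$.
- The terms with three hops telescope.

Thus $\sum_i\partial_i^2$ acts on (7) as the commutator with $M$. Since $M|0\rangle=0$, it multiplies (7) by the value of $M$ on the full state, which is $\sum_j[m_j(m_j^2-1)/12-m_j\lambda_j^2]$. This is the required equation away from contacts.

The function (7) is continuous and vanishes when equal colours meet. Suppose that colour $a$ lies immediately to the left of colour $b$. At contact, $\partial_{\rm right}-\partial_{\rm left}$ inserts

$$
c_1^{b\dagger}c_2^{a\dagger}-c_2^{b\dagger}c_1^{a\dagger}-c_1^{b\dagger}c_1^{a\dagger}.
$$

Adding the same expression with $a$ and $b$ exchanged shows that the derivative jumps by $-2\Phi[f]$. This is the contact condition of (1). ∎

### 3.2. Lower bounds

The function $\Phi=\Phi[1]$ is positive and satisfies $K_0\Phi=0$. Hence, for real $\psi$,

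$$
K_0[\psi]=\int\Phi^2\,|\nabla(\psi/\Phi)|^2\ge0. \tag{8}
$$

More generally, a positive function with $K_0\Psi\ge U\Psi$ on a domain implies $K_0\ge U$ there [18].

We have $\sum_aN_aE_a=\sum_aN^a(E_a-E_{a-1})$ and $E_a-E_{a-1}=-a(a-1)/4$. Relabelling the colours therefore turns $K_0$ for an unordered content into $K_0$ for the ordered one, plus a constant that is at least $\frac12$.

Let $\rho=(\sum_i(x_i-\bar x)^2)^{1/2}$ be the hyperradius. Put $\omega(t)=[t\log(e^2/t)]^{-2}$ for $t\le1$, and $\omega(t)=\frac14$ for $t\ge1$.

**Lemma 2.** *If $r\ge3$, then $K_0+R^{-2}\ge cR^{-2}\omega(\rho/R)$ for all $R>0$.*

*Proof.* Let $\sigma\in\mathbb R^2$ be the mass-weighted relative coordinates of $\xi_1,\xi_2,\xi_3$. Then $|\sigma|\le C\rho$.

The logarithmic Hardy inequality in the plane gives $-\Delta\ge U(|\sigma|)$, where $U(t)=\min\{cR^{-2}\omega(t/R),\Lambda\}-R^{-2}$. By the Allegretto–Piepenbrink theorem [18] there is a positive solution of $-\Delta f=Uf$. Since $U$ is nonincreasing, Lemma 1 gives $K_0\Phi[f]\ge U(C\rho)\Phi[f]$. Let $\Lambda\to\infty$ and use $\omega(Ct)\ge c\,\omega(t)$. ∎

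The next bound excludes a dense liquid at the binding threshold.

**Lemma 3.** *For atoms confined to an interval of length $L$,*

$$
K_0\ge\sum_a\frac{\pi^2(N_a^3-N_a)}{3aL^2}. \tag{9}
$$

The proof uses the polynomials of Lascoux, Leclerc and Thibon (LLT) in the form given in [19]. Let $T=(T^1,T^2,\dots)$ be a tuple of semistandard skew tableaux, and give the cell in row $i$ and column $j$ the diagonal index $d=i-j$. Entries $T^b(v)>T^{b'}(v')$ form an inversion if $b<b'$ and $d(v)=d(v')$, or if $b>b'$ and $d(v)=d(v')+1$. Grojnowski and Haiman [20] proved that, for any tuple of skew shapes,

$$
\sum_Tq^{{\rm inv}(T)}z^T=\sum_\nu c_\nu(q)\,s_\nu(z), \tag{10}
$$

where the $s_\nu$ are Schur polynomials and the $c_\nu(q)$ have nonnegative coefficients. Fermionic vertex models for LLT polynomials, and continuum limits of them, appear in [21].

*Proof.* On the $N_a$ sites with $m_j=a$ choose the rapidities

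$$
\lambda=\frac{2\pi}{aL}\Big(k-\frac{N_a+1}2\Big),\qquad k=1,\dots,N_a.
$$

The eigenvalue $\sum_jm_j\lambda_j^2$ is then the right side of (9). We show that the corresponding function (6) is positive when $\max x-\min x<L$.

Translate so that all coordinates are positive. Fix the rows that separate blocks of sites with different $m_j$. The remaining integral factorizes over the blocks.

Discretize the block with $m_j=a$ on a mesh $\tau$. Its rows become chains of partitions, that is, an $a$-tuple of semistandard skew tableaux with letters labelled by the sites. Apart from $O(1)$ diagonals, the letters of colour $b$ on the diagonal at position $t$ form the set $S^b=\{j:F_j^b(t)=0\}$.

Two colours contribute $|S^b||S^{b'}|-|S^b\cap S^{b'}|$ inversions per diagonal. The first term is fixed by the shapes, and so is $\sum_j\int_0^\infty(a-F_j)\,dt$. Consequently

$$
\tau\,{\rm inv}(T)={\rm const}-\sum_j\int_0^\infty\binom{a-F_j}{2}dt+O(\tau)={\rm const}'+\tfrac12\sum_j\int F_j(a-F_j)\,dt+O(\tau).
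$$

The block integral is thus a limit of positive multiples of (10), with $q=e^{-\tau}$ and $z_j=e^{i\tau\lambda_j}$.

If $c_\nu>0$, the monomial $z^\nu$ occurs on the left of (10). The bound on the $\xi_j$ then gives $\tau(\nu_1-\nu_{N_a})\le a(\max x-\min x)+O(\tau)$. With $\theta=\pi\tau/(aL)$, Weyl's formula yields

$$
s_\nu(z)=\prod_{k<l}\frac{\sin\theta(\nu_k-\nu_l+l-k)}{\sin\theta(l-k)}>0
$$

for small $\tau$. Hence (6) is nonnegative on the domain. It is positive when the atoms are close together, and so it is positive throughout by the strong maximum principle. ∎

In particular, at equal couplings $e\ge\sum_a[n_aE_a+\pi^2n_a^3/(3a)]$. The leading terms of (2) are therefore a lower bound at every interaction strength.

### 3.3. Two clusters

Measuring lengths in units of $1/g$, we have for any content

$$
K_h=g^2\big[K_0+g^{-1}D+O(Ng^{-2})\big],\qquad D=-2\sum_{a<b}h_{ab}(W_{ab}-w_{ab}). \tag{11}
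$$

The remainder is a number. The constant $w_{ab}$ is the expectation of $W_{ab}$ in the isolated clusters, and each trion contributes $\frac23$ to it.

Take one $a$-cluster and one $b$-cluster, and remove the centre of mass. At $\lambda=0$ the matrix $G$ is triangular with diagonal entries $-V$. Between the first atom and the last, $V\ge\frac12$ except in two states, in which one site is full and the other is empty.

If $a=b$, these two states are connected by hopping. Then (6) shows that $\Phi$ grows at least linearly with the distance between two compact clusters.

If $a<b$, the two states have different colour contents. Hence $e^{tG}$ is bounded and converges exponentially as $t\to\infty$. When a gap between atoms becomes large, $\Phi$ tends to zero unless that gap separates the two clusters. In that case the limit is a bounded solution of the decoupled internal problem at its isolated ground state energy. It is therefore a multiple of the product $\varphi_a\varphi_b$ of the cluster ground states. Thus

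$$
\Phi=A\,\varphi_a\varphi_b+O(e^{-c\rho}),
$$

with $A>0$. Reflection symmetry makes $A$ the same in both channels.

Normalize $\Phi^2$ to unit weight per unit length of cluster separation, and define

$$
u_{ab}(h)=\lim_{R\to\infty}\int\zeta(\rho/R)^2\,\Phi^2D . \tag{12}
$$

Here $\zeta$ is a smooth cutoff equal to 1 near the origin. The limit exists because $D$ averages to zero in $\varphi_a\varphi_b$. By parity, the cutoff may also be placed on the distance measured from any fixed atom, or mean of atoms, in a cluster.

Section 4 proves Theorem 1 with the definition (12). A uniform $h_{ab}$ merely shifts $g$, so part (i) implies the sum rule

$$
u_{ab}(h)=0\quad\text{when all components of $h$ are equal.} \tag{13}
$$

This gives $u_{12}=0$. Together with colour symmetry, it leaves one integral for each of $u_{13}$ and $u_{23}$.

*Atom and trion.* Place colours 2 and 3 at $\pm y/2$, with $y>0$. Then (6) becomes

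$$
\Phi=e^{-y/2}\big[Z(x_1)Y(x_2)-Y(x_1)Z(x_2)\big],\qquad Z(x)=e^{-\max(|x|,\,y/2)},\qquad Y(x)=Z(x)\int_0^x\frac{dz}{Z(z)}.
$$

The odd function $Y$ equals $x$ for $0<x<y/2$ and $1+(y/2-1)e^{y/2-x}$ beyond. Therefore

$$
\int_{-\Lambda<x_1<x_2<\Lambda}\Phi^2=(1+y)e^{-2y}\Big(2\Lambda-3+\frac{y^2}4+\frac{y^3}{12}\Big)+o(1).
$$

Over both signs of $y$, the weight $(1+|y|)e^{-2|y|}$ has mass $\frac32$ and normalized moments $\langle y^2\rangle=\frac56$ and $\langle|y|^3\rangle=\frac32$. After normalization,

$$
\int\Phi^2\big(W_{23}-\tfrac23\big)=-\tfrac23\big(\tfrac5{24}+\tfrac18\big)=-\tfrac29 .
$$

By (13) the integrals for $W_{12}$ and $W_{13}$ are both $\frac19$. This gives $u_{13}$ in (4).

*Pair and trion.* Place the atom of colour 3 at the origin. Colours 1 and 2 each have four auxiliary states, $0,1,2,f$, meaning empty, site 1, site 2 and full. To the left of the origin, $V=\mathbf 1_{F_1>0}+\frac12\mathbf 1_{F_2=1}$.

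Let $\Gamma(s,s')$ be the product of the amplitudes for the states $s$ and $s'$, integrated over the atoms to the left of $t$. It obeys

$$
\partial_t\Gamma=G\Gamma+\Gamma G^T+\sum_{a=1,2}c_1^{a\dagger}\Gamma c_1^a,\qquad \Gamma(00,00)=1.
$$

This triangular system is solved entry by entry. With the cutoff at $-\Lambda$, the entry $\beta=\Gamma(22,22)$ grows linearly, with $\partial_t\beta=4\Gamma(12,22)=\frac{32}9$. Up to transposition and exchange of colours, the other entries are as follows.

| $s,s'$ | $\Gamma$ | $s,s'$ | $\Gamma$ | $s,s'$ | $\Gamma$ |
|---|---|---|---|---|---|
| $10,10$ | $1/2$ | $11,12$ | $1/3$ | $f1,f1$ | $2/9$ |
| $10,20$ | $1/3$ | $11,22$ | $2/3$ | $f1,f2$ | $4/9$ |
| $20,20$ | $2/3$ | $12,12$ | $4/9$ | $f2,f2$ | $\beta/2-4/9$ |
| $f0,f0$ | $2/9$ | $12,21$ | $2/9$ | $ff,ff$ | $\beta/2-4/3$ |
| $11,11$ | $1/2$ | $12,22$ | $8/9$ | | |

The right half-line is obtained by the reflection $s\mapsto\bar s$, which exchanges $0\leftrightarrow f$ and $1\leftrightarrow2$. Hence

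$$
\int\Phi^2=\sum_{s,s'}\Gamma(s,s')\Gamma(\bar s,\bar s')=3\beta+\frac{56}{27},
$$

$$
\int\Phi^2W_{13}=2\sum_{\sigma,\sigma'}\Gamma(0\sigma,0\sigma')\Gamma(2\bar\sigma,2\bar\sigma')=2\beta+\frac{32}{27}.
$$

In $\int\Phi^2(W_{13}-\frac23)=-\frac{16}{81}$ the quantity $\beta$ cancels, and with it any dependence on how the distant pair is cut off. Since $\beta=\frac{32}9\Lambda+O(1)$, the weight per unit length is $\frac{16}3$.

The normalized integrals for $W_{13}$ and $W_{23}$ are thus $-\frac1{27}$. By (13), the integral for $W_{12}$ is $\frac2{27}$. This completes (4).

## 4. The strong coupling limit

### 4.1. Fixed particle number

Let $Q$ be the quadratic form of $H_{\rm eff}$. For an unordered content we take its Hilbert space to be $\{0\}$.

Given a function $f$ of the cluster positions, let $I_gf$ be $f$ times the normalized $h=0$ cluster ground states. We restrict it to configurations in which the clusters have size less than $g^{-1/2}$ and their centres are more than $3g^{-1/2}$ apart. Then $\|I_gf\|\to\|f\|$. We write $\psi_g\to f$ if $\|\psi_g-I_gf\|\to0$.

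**Proposition.** *For every content and every $h$, the following hold as $g\to\infty$.*

*(a) $K\ge-C$.*

*(b) If the $\psi_g$ have uniformly bounded support, norm and energy, then a subsequence converges to some $f$, and $\liminf K[\psi_g]\ge Q[f]$ along it.*

*(c) Every compactly supported $f$ in the domain of $Q$ is the limit of such a sequence with $K[\psi_g]\to Q[f]$. The atoms may be confined to any open interval that contains the clusters on the support of $f$.*

We prove (a) and (b) by induction on $N$, using geometric localization in the spirit of [18, 22]. The centre of mass decouples and is removed when convenient.

For an unordered content, $K_0\ge g^2/2$ and (11) give $K\ge g^2/4$. For a single cluster the internal gap is of order $g^2$. In both cases (a) and (b) are immediate.

**Step 1. Separated groups.** Properties (a) and (b) pass to the sum of two independent subsystems. Indeed, enclose each subsystem in a box. By (b), along a subsequence, the eigenvectors with bounded eigenvalues converge to orthonormal functions, and only finitely many eigenvalues remain below any given bound. On their span the limiting energy dominates $Q$. Expansion in product eigenvectors then gives (b) for the sum.

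For a partition of unity $\sum_k\chi_k^2=1$ we use the localization formula

$$
K[\psi]=\sum_kK[\chi_k\psi]-\sum_k\int|\nabla\chi_k|^2\psi^2 . \tag{14}
$$

We take the $\chi_k$ smooth and symmetric under permutations of all the atoms. Then $|\nabla\chi_k|^2$ reduces to $\sum a^{-1}|\partial_{X_i^a}\chi_k|^2$ when the clusters shrink to points. The last term of (14) thus converges to the corresponding term for $Q$.

If $\rho\ge\delta$, some gap between neighbouring atoms exceeds $c\delta$. Localizing on that gap splits the system into two smaller independent ones. By the induction hypothesis, (a) and (b) hold for functions supported in $\rho\ge\delta$, for any fixed $\delta>0$.

**Step 2. The perturbation on shells.** Use the units of (11), and put $\bar\rho=1+\rho$. Apply Step 1 at coupling $g=R$ with anisotropies $\pm h$. For large $R$ this gives

$$
|D[\psi]|\le RK_0[\psi]+CR^{-1}\|\psi\|^2\qquad\text{if $\psi$ is supported in }\rho\ge R/4 .
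$$

For bounded $R$ we use instead the form bound $|D|\le C(K_0+1)$.

Choose a partition of unity with $\chi_j$ supported where $\bar\rho$ is comparable to $2^j$. Since $D$ is a multiplication operator, $D[\psi,\psi']=\sum_jD[\chi_j\psi,\chi_j\psi']$. Polarization and (8) give

$$
|D[\psi,\psi']|\le C\sum_j2^j\|\psi\|_j\|\psi'\|_j,\qquad \|\psi\|_j^2=\int_{{\rm supp}\,\chi_j}\Big(\Phi^2|\nabla(\psi/\Phi)|^2+\frac{\psi^2}{\bar\rho^2}\Big). \tag{15}
$$

In Steps 4 and 5 we deduce from this that, for $R\ge1$,

$$
|D[\psi]|\le C\big(RK_0[\psi]+R^{-1}\|\psi\|^2\big)\qquad\text{if $\psi$ is supported in }\rho\le R. \tag{16}
$$

This implies (a). Take $R=\delta_0g$ with $C\delta_0\le1$, use (16) inside and Step 1 outside, and join the two regions by (14).

In the original units $K_h=\frac12K_0+\frac12K_{2h}+O(N)$. Hence (a) for $2h$ also gives

$$
K_h\ge\tfrac12K_0-C . \tag{17}
$$

**Step 3. Removing the origin.** Assume (a), and return to the original units. Then (b) holds for every sequence that also satisfies

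$$
\int\psi_g^2\,\omega(\rho+1/g)\le C. \tag{18}
$$

To see this, note that $\sqrt\omega$ is not integrable at zero. There is thus a partition $\chi^2+\tilde\chi^2=1$, with $\chi=0$ near $\rho=0$ and $\chi=1$ for $\rho\ge\delta$, such that $|\nabla\chi|^2+|\nabla\tilde\chi|^2\le\delta\,\omega(\rho)$. For large $g$,

$$
K[\psi_g]\ge K[\chi\psi_g]-C\|\tilde\chi\psi_g\|^2-C\delta,\qquad\|\tilde\chi\psi_g\|^2\le C/\omega(2\delta).
$$

Apply Step 1 to $\chi\psi_g$, let $\delta\to0$ along a diagonal subsequence, and use the lower semicontinuity of $Q$. The limit $f$ lies in the form closure of the functions that vanish near $\rho=0$.

**Step 4. Three or more clusters.** For $\psi$ supported in $\rho\le R$, (15) gives $|D[\psi]|\le CRK_0[\psi]+C\int\psi^2/\bar\rho$. Since $\omega(t)\ge c/t$ for $t\le1$, Lemma 2 yields (16). By (17) and Lemma 2, bounded energy implies (18). Thus (a) and (b) hold.

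**Step 5. Two clusters.** Rescale the cluster separation to a coordinate $t$ with $|t|=\rho$. The relative part of $H_{\rm eff}$ is then $-\partial_t^2+u\delta(t)$ for distinct clusters, and $-\partial_t^2$ with a wall at $t=0$ for identical ones. We now normalize $\Phi$ in (12) per unit length of $t$.

Work first in the units of (11). Step 1 with $h=0$, combined with the 1D Hardy inequality, gives $K_0\ge1/(8\rho^2)$ on shells $R\le\rho\le\Lambda R$, for fixed $\Lambda$ and large $R$. A partition of unity in $\log\rho$ joins these shells at a cost $C/(\rho\log\Lambda)^2$. Taking $\Lambda$ large and using $K_0\ge0$ in the core, we obtain

$$
K_0[\psi]+C\int_{\rho\le R_0}\psi^2\ge c\int\frac{\psi^2}{\bar\rho^2}
$$

for some $R_0$.

Complete the form domain in the norm $K_0[\psi]+\int\psi^2/\bar\rho^2$. In this space the core integral is a compact form, so $K_0$ is coercive on a complement of its kernel. By (8), the kernel contains only multiples of $\Phi$. Hence there is a linear functional $\alpha=\alpha(\psi)$ such that

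$$
\int\frac{(\psi-\alpha\Phi)^2}{\bar\rho^2}\le CK_0[\psi]. \tag{19}
$$

For identical clusters $\Phi$ grows linearly and does not belong to the space, so $\alpha=0$. Then (19) replaces Lemma 2 in Step 4, and the proof is finished.

For distinct clusters $\Phi$ belongs to the space. Write $\psi=\alpha\Phi+\psi'$, and let $\zeta=\zeta(\rho/R)$ be a cutoff as in (12). We have $\|\zeta\Phi\|_j^2\le C2^{-j}$ and $\sum_j\|\zeta\psi'\|_j^2\le CK_0[\psi]$. Therefore (15) gives

$$
D[\zeta\psi]=\alpha^2D[\zeta\Phi]+O\Big(|\alpha|\sqrt{RK_0[\psi]}+RK_0[\psi]\Big),\qquad D[\zeta\Phi]\to u\quad(R\to\infty). \tag{20}
$$

If $\psi$ vanishes for $\rho>R$, then (19) also gives $\alpha^2\le CRK_0[\psi]$. This proves (16), and with it (a) and (17).

For (b), return to the original units. Let $\Phi_g$ be the rescaled $\Phi$, normalized so that $\zeta(\rho)\Phi_g\to\zeta(|t|)$. The corresponding amplitudes $\alpha_g$ are bounded, and we may assume that $\alpha_g\to\alpha_\infty$.

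Choose $\zeta=1$ on the supports of all the $\psi_g$. The function $\psi_g-\alpha_g\zeta\Phi_g$ satisfies (18), by (19). By (8),

$$
K_0[\psi_g-\alpha_g\zeta\Phi_g]=K_0[\psi_g]+\alpha_g^2\int\zeta'^2\Phi_g^2 .
$$

Step 3 with $h=0$ now gives $\psi_g\to f\in H^1(\mathbb R)$, with $f(0)=\alpha_\infty$ and $\liminf K_0[\psi_g]\ge\int f'^2$. This is (b) for $h=0$.

For general $h$, localize at $\rho\sim\delta$. Step 1 covers the outer piece. On the inner piece, use the result for $K_0$ and apply (20) with $R=\delta g$. The term $D$ contributes $uf(0)^2+O(\sqrt\delta)$, and the remainder in (11) contributes $O(\delta)$. Letting $\delta\to0$ proves (b) and completes the induction.

**Step 6. Trial states.** Suppose that $\psi_g\to f$ with $K[\psi_g]\to Q[f]$, and that $\psi'_g\to f'$ with bounded energy. Apply (b) to $\psi_g+\tau\psi'_g$ with small $\tau$ of either sign. It follows that $K[\psi_g,\psi_g']\to Q[f,f']$. Functions with property (c) therefore form a linear space. By a diagonal argument, it is closed in the form norm for supports in a fixed compact set.

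If the clusters stay apart on the support of $f$, multiply $f$ by the exact cluster ground states and cut off their exponential tails.

For two distinct clusters, take $f$ constant near $t=0$. Write it as $f(0)\zeta(|t|/\delta)$ plus a function that vanishes near zero, and use $f(0)\zeta(\rho/\delta)\Phi_g$ for the first part. By (8), (11) and (12), the total energy tends to $Q[f]+O(\delta)$.

Products of these one- and two-cluster functions, with spatially disjoint supports, span a core for $Q$. The reason is that all other coincidences are Dirichlet walls or have codimension at least two. This proves (c). ∎

The Proposition gives Theorem 1(i) in a box.

### 4.2. Thermodynamic limit

Let $\mathcal E(\mathbf N,L)$ be the ground state energy of $K$ in a box of length $L$. Divide the box into $p$ windows of length $\ell$. We claim that

$$
\mathcal E(\mathbf N,L)\ge\min\sum_{k=0}^p\Big[\mathcal E(\mathbf M_k,L_k)-\frac{192M_k^2}{\ell^2}\Big]. \tag{21}
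$$

The minimum is over divisions into boxes of lengths $L_k\le2\ell$, whose contents $\mathbf M_k$ sum to $\mathbf N$. Here $M_k$ is the number of atoms in box $k$.

For a point $y$ in a window, let $\theta_y(x)$ be its distance from the nearest atom or window edge. Put $\chi_y=\theta_y/(\int\theta_y^2\,dy)^{1/2}$. If the window contains $s$ atoms, then $\int\theta_y^2\,dy\ge\ell^3/[12(s+1)^2]$. Hence

$$
\int|\nabla\chi_y|^2dy\le 48s^2/\ell^2,
$$

the left side being zero for $s=0$.

Apply (14) with this continuous partition of unity in each window. Since $\chi_y\psi$ vanishes when an atom reaches $y$, it obeys a hard wall condition there. Finally, $s\le M_{k-1}+M_k$ for the two adjacent boxes, and (21) follows.

For fixed $\mathbf N$, the error in (21) is at most $192N^2/\ell^2$, whatever $L$ may be. Taking $g\to\infty$ and then $\ell\to\infty$ extends Theorem 1(i) to the line.

We next need stability uniformly in $N$. Put $A=1536$ and choose a large integer $N_*$. We show that for all large $g$, and for all $\mathbf N$ and $L$,

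$$
\mathcal E(\mathbf N,L)\ge A\,\frac{N^2-N_*^2}{L^2}-CN. \tag{22}
$$

For $N\le36N_*$ this follows from (17) and Lemma 3. The threshold for $g$ and the constant $C$ are fixed by these finitely many contents.

For larger $N$, up to any prescribed maximum, (22) holds in sufficiently short boxes, because the Fermi kinetic energy dominates there. Suppose that it holds at length $L/8$. Then (21) with $p=16$ gives

$$
\mathcal E(\mathbf N,L)\ge\frac{A}{L^2}\sum_{k=0}^{16}\big(32M_k^2-64N_*^2\big)-CN\ge\frac A{L^2}\Big(\frac{32}{17}N^2-1088N_*^2\Big)-CN .
$$

For $N>36N_*$ this implies (22) at length $L$, with the same constants. So (22) holds in general.

Letting $L\to\infty$ gives $K_h\ge-CN$. Apply this to $2h$ in the identity $K_h=\frac12K_0+\frac12K_{2h}+O(N)$, and use Lemma 3. The result is

$$
\mathcal E(\mathbf N,L)\ge\frac{cN^3-C}{L^2}-CN, \tag{23}
$$

uniformly in $\mathbf N$, $L$ and large $g$.

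By the usual subadditivity argument [23], the energy densities $e$ and $e_{\rm eff}$ exist and are convex and continuous in $n$. Each is bounded above by the energy density of any finite box. Theorem 1(i), followed by $L\to\infty$, therefore gives the upper bound in Theorem 1(ii).

For the lower bound, fix $\mu\in\mathbb R^\kappa$ and let $P=\sup_n[\mu\cdot n-e_{\rm eff}(n;u)]\ge0$. Fix also $\ell$ and $\varepsilon>0$. For large $g$, every box in (21) satisfies

$$
\mathcal E(\mathbf M_k,L_k)\ge\sum_a\mu_a(\mathbf M_k)_a-PL_k-\varepsilon, \tag{24}
$$

where $(\mathbf M_k)_a$ are its cluster numbers. For large $M_k$ this follows from (23). Of the finitely many remaining contents, the unordered ones have energy of order $g^2$, and the ordered ones are covered by Theorem 1(i). Uniformity in $L_k\le2\ell$ follows from monotonicity in the length.

Use (24) for a fraction $1-\tau$ of each box energy and (23) for the rest. The cubic term absorbs the error in (21), at a cost of $C/(\tau^2\ell^2)$ per box. Hence

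$$
\liminf_{g\to\infty}\Big[e-\sum_an_aE_a\Big]\ge(1-\tau)\big(\mu\cdot n-P-\varepsilon/\ell\big)-C\tau-\frac C{\tau^2\ell^3}.
$$

Let $\ell\to\infty$, then $\tau\to0$, and maximize over $\mu$. The right side becomes $e_{\rm eff}(n;u)$, which proves Theorem 1. ∎

### 4.3. Small anisotropy

First order perturbation theory holds for the mixture:

$$
e_{\rm eff}(n;u)=\sum_a\frac{\pi^2n_a^3}{3a}+\sum_{a<b}u_{ab}n_an_b+o(|u|). \tag{25}
$$

The free ground state gives the upper bound.

For the lower bound, (8) with two colours shows that each contact operator is bounded by a constant times the kinetic energy plus the particle number. The true ground state $\Omega$ therefore has excess kinetic energy $O(|u|)L$. It follows that the number of its particle–hole excitations, and their kinetic energy, are $o(1)L$ as $u\to0$.

Split each field into an operator that removes a particle above the Fermi level and a bounded operator that creates a hole. Insert this into $\int\|\psi_b(x)\psi_a(x)\Omega\|^2dx$. Terms that remove a particle above the Fermi level are $o(1)L$, by the same contact bound. The remaining term is $n_an_bL+o(1)L$. This proves (25).

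Now let $\mathcal F_g(h)$ be $e(n;g,h)-e(n;g,0)$ minus the term of $\sum_an_aE_a$ linear in $h$. It is concave in $h$, because $H$ is affine in $h$. By Theorem 1 it converges to

$$
e_{\rm eff}(n;u(h))-e_{\rm eff}(n;0)+\text{a quadratic form in }h,
$$

and concavity makes this convergence locally uniform. For $0<|h|\le\delta$ and $\hat h=h/|h|$, concavity also gives

$$
\frac{\mathcal F_g(\delta\hat h)}\delta\le\frac{\mathcal F_g(h)}{|h|}\le-\frac{\mathcal F_g(-\delta\hat h)}\delta .
$$

Let $g\to\infty$ and then $\delta\to0$, and use (25). This proves Theorem 2. ∎

## 5. Phase diagram at zero temperature

### 5.1. Critical fields

Take $\kappa=3$ and choose $g$ to be the mean coupling, so that $h_{12}+h_{13}+h_{23}=0$. The correction to (2) is then

$$
\delta e=-gh_{12}n_2+\tfrac23h_{23}\,n_1n_3-\tfrac29h_{12}\,n_2n_3 . \tag{26}
$$

The first term is the change in the pair binding energy. The other two are interactions between clusters, and they scale as $hn^2$. The $1/g$ terms of (2) scale as $n^4/g$. The two become comparable when $|h|/g$ is of order $1/\gamma^2$, so the sensitivity to anisotropy increases with the coupling.

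The fields of [6] are $H_1=\partial e/\partial n_1$ and $H_2=\partial e/\partial n_2$, taken at fixed total density $n=n_1+2n_2+3n_3$. Differentiating (26) gives the shifts

$$
\begin{aligned}
\delta H_1&=\tfrac23h_{23}\big(n_3-\tfrac13n_1\big)+\tfrac2{27}h_{12}n_2,\\
\delta H_2&=-gh_{12}-\tfrac29h_{12}\big(n_3-\tfrac23n_2\big)-\tfrac49h_{23}n_1 .
\end{aligned}\tag{27}
$$

On the boundary of the pure trion phase they are $\frac29h_{23}n$ and $-gh_{12}-\frac2{27}h_{12}n$.

Theorem 2 controls energy differences, so (27) is established when averaged over any fixed interval of densities. Its pointwise use, including on a phase boundary, assumes that the remainder in (5) may be differentiated. We have not proved this.

### 5.2. New bound states

Equation (8) excludes any state below the cluster threshold at equal couplings. This property is lost under the slightest anisotropy.

**Theorem 3.** *Fix $h$ and let $g$ be large.*

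*If $g_{12}+g_{13}>2g_{23}$, four atoms with colours $1,1,2,3$ have a bound state below the atom–trion threshold. Its binding energy tends to*

$$
B_4=\frac{(g_{12}+g_{13}-2g_{23})^2}{108}.
$$

*If $2g_{12}>g_{13}+g_{23}$, five atoms with colours $1,1,2,2,3$ have a bound state below the pair–trion threshold. Its binding energy tends to*

$$
B_5=\frac{2\,(2g_{12}-g_{13}-g_{23})^2}{1215}.
$$

*Unless the three couplings are equal, each inequality holds for some labelling of the colours.*

*Proof.* In each case, every other splitting of the atoms has an unordered part and costs an energy of order $g^2$. By the HVZ theorem [18], the continuous spectrum of $K$ begins at zero.

For $u_{ab}<0$, two clusters governed by (3) have ground state energy $-ab\,u_{ab}^2/[4(a+b)]$. Theorem 1(i) and (4) then give $B_4$ and $B_5$.

For the last statement, take $g_{23}$ to be the weakest coupling in the first case, and $g_{12}$ to be the strongest in the second. ∎

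These states change the phase diagram. Write the grand canonical Hamiltonian as $K-\sum_a\mu_aN_a$. The $\mu_a$ are affine functions of the chemical potential and the two fields.

At equal couplings the region $\mu_1,\mu_2,\mu_3<0$ is vacuum, by (8). If $u_{13}<0$, the part of this region with $\mu_1+\mu_3>-B_4$ has positive pressure for large $g$, because widely separated tetramers lower the grand potential. If $u_{23}<0$, the same is true of the part with $\mu_2+\mu_3>-B_5$. The gas therefore occupies an open set of parameters in which isolated atoms, pairs and trions all cost energy. None of the seven phases in [6] has this property.

Larger molecules may also occur there. Trions and atoms have mass ratio 3. This exceeds the calculated thresholds, 1 and 1.76, for one light particle to bind two and three heavy fermions [13, 24]. Given those few-body results, Theorem 1(i) implies bound states of seven and of ten atoms when $u_{13}<0$.

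## 6. Conclusion and perspectives

We have extended the strong coupling theory of attractive 1D fermions away from the integrable point. For any number of components, the ground state energy in the thermodynamic limit is that of the cluster mixture (3). For three components its couplings are given exactly by (4), and (5) adds their effect to the BA equation of state. Any small anisotropy produces four- and five-body molecules.

The results concern zero temperature and anisotropy that is small compared with the mean coupling. The mixture (3) has unequal masses, and we have not solved it when $u$ is comparable to the density. Its phases, and the corresponding theory at finite temperature, are natural next problems. For experiments with three hyperfine states in 1D tubes, (26) gives the leading correction due to the measured differences between the couplings.
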